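# How Unlikely Can Ties Be in Large Elections?

Claude

*Autonomous unpublished manuscript*

## Abstract

Under positional scoring rules, maximin, Schulze, STV and Coombs, $k$-way ties among $n$ uniformly random votes have probability of order $n^{-(k-1)/2}$ whenever they are possible [19]. We ask whether *any* voting rule can do better. So that tie-breaking cannot hide a tie, we count the profiles at which each of $k$ alternatives can be made a winner by changing a bounded number of votes.

We prove that no rule satisfying May's axioms (anonymity, neutrality and responsiveness) beats the order $n^{-(k-1)/2}$, for any $k$ and any number $m$ of alternatives. Without responsiveness, the answer depends on the largest prime power $q$ dividing $m$. The least possible likelihood is $\Theta(n^{-(k-1)/2})$ for $k\le q$ and $\Theta(n^{-(k-2)})$ for $q<k\le 2q$. For larger $k$ it is smaller still, with an exponent that grows at least exponentially in $k/q$. The results hold under Impartial Culture and in the smoothed social choice framework, and they extend to exact ties for rules with closed polyhedral winning regions. The main tool identifies the optimal exponent with an equivariant index of the skeleta of a simplex.

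## 1 Introduction

Suppose a society is about to adopt a voting rule for $m$ alternatives and wants it to be as decisive as possible. Under Borda, a tie among $k$ alternatives imposes $k-1$ linear equations on the vote counts. With $n$ uniformly random votes, each equation costs a factor of $\sqrt n$. Could a cleverer rule make such ties much rarer? Which axioms would it have to give up? Does the answer depend on $m$?

The likelihood of ties has been studied one rule at a time [6, 11]. Xia [19] determined its order for most commonly studied rules under the uniform distribution over votes, called *Impartial Culture (IC)*, and under a more general smoothed model. One rate recurs in his results. Many unrelated rules have $k$-way ties with probability $\Theta(n^{-(k-1)/2})$, and none of his rules does better, except when divisibility conditions on $n$ exclude exact ties. This raises the following question.

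<p align="center"><i>How rare can k-way ties be made, over all voting rules?</i></p>

The question needs a notion of tie that cannot be defined away, since a tie-breaking mechanism removes ties without making an election any less close. Let $r^b(P)$ be the set of alternatives that win under the rule $r$ at some profile differing from $P$ in at most $b$ votes. We call $P$ a *$k$-way $b$-near-tie* if $|r^b(P)|\ge k$. The case $b=0$ is an exact tie among at least $k$ alternatives.

**Example 1.** Let $m=3$. Two-way near-ties lie on the boundaries between winning regions, and isoperimetry shows that these boundaries are large. Three-way near-ties require all three regions to meet. Volume alone cannot force this, because three parallel slabs have no common point. Perfectly symmetric profiles do force ties, but they are too rare to explain the rate $1/n$. A lower bound must therefore use the way in which the regions fit together.

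**The Model.** We use the smoothed social choice framework [18, 19]. An adversary assigns to each voter a distribution from a set $\Pi$, and the votes are then drawn independently. We study
$$\mathrm{Tie}^b_\Pi(r,k,n)=\sup_{\vec\pi\in\Pi^n}\ \Pr_{P\sim\vec\pi}\big(|r^b(P)|\ge k\big).$$
Throughout, $\Pi$ is closed and strictly positive, and its convex hull contains the uniform distribution $\pi_{\rm uni}$. These are the assumptions of the rule-by-rule results in [19]. IC is the case $\Pi=\{\pi_{\rm uni}\}$.

**Our Contributions.** Let $q$ be the largest prime power dividing $m$.

**Main results, informally put.** *Scoring rules are optimally decisive among all rules satisfying May's axioms (Theorem 3). They are optimally decisive among all anonymous and neutral rules if and only if $k\le q$ (Theorem 4).*

**Table 1.** The least likelihood of $k$-way $b$-near-ties, for fixed $b\ge 2k$. Here $j=\lfloor (k-1)/q\rfloor$.

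| Class of rules | Range of $k$ | Least likelihood |
|---|---|---|
| May's axioms | all $2\le k\le m$ | $\Theta(n^{-(k-1)/2})$ |
| anonymous and neutral | $k\le q$ | $\Theta(n^{-(k-1)/2})$ |
| anonymous and neutral | $q<k\le 2q$ | $\Theta(n^{-(k-2)})$ |
| anonymous and neutral | $k>2q$ | $O(n^{-2^{j-1}(k-3)-1})$ |
| anonymous and neutral | $k=m>2q$ | $O(n^{-m!/4})$ |

For example, with seven alternatives no anonymous and neutral rule improves on Borda's rate for any $k$. With six alternatives, the optimal rates for $k=4,5,6$ are $n^{-2},n^{-3},n^{-4}$, while Borda's are $n^{-3/2},n^{-2},n^{-5/2}$.

The lower bounds allow the rule to depend arbitrarily on $n$. All upper bounds are attained by rules with closed polyhedral winning regions. For such rules the table also holds for exact ties when $m!$ divides $n$ (Corollary 1). The table gives the optimal rate whenever $k\le8$ or $m\le11$. We do not determine the exact exponent for $k>2q$.

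**Technical Innovations.** Theorem 1 reduces the optimization over all anonymous and neutral rules to one topological quantity, the *tie index*. In one direction, we splice several profiles into a continuous family that must contain a near-tie, and then count. In the other direction, we turn an equivariant map into a voting rule. Theorem 2 evaluates the index for $k\le 2q$ and bounds it beyond. The rate $n^{-(k-2)}$ comes from a quadratic obstruction, and the faster rates come from a construction that repeatedly doubles connectivity.

### 1.1 Related Work and Discussions

**Previous work on likelihood of ties.** Gillett [6] studied plurality, and Marchant [11] studied ties among all $m$ alternatives under certain scoring rules. Xia [19] treated scoring rules, edge-order-based rules, STV and Coombs, and we use two of his probability estimates. For $k=2$, a lower bound for arbitrary neutral rules is a matter of vertex isoperimetry [8]. We know of no earlier lower bound of order $n^{-(k-1)/2}$ for $k\ge3$ that covers an axiomatic class of rules of this generality. Gromov's waist inequality [7] is a continuous relative of our lower bounds.

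**Ties forced by symmetry.** Moulin [14] characterized, by a divisibility condition on $m$ and $n$, when an anonymous and neutral rule can be resolute. Xia [18, 20] showed that suitable tie-breaking confines exact ties to profiles with symmetries, which have probability $O(n^{-m!/4})$. Our results describe the ties that survive tie-breaking. Perturbing the profile to define or resolve ties goes back to [5, 16].

**May's axioms.** We use the weak positive responsiveness of Holliday and Pacuit [9], together with monotonicity. Lemma 5 extends May's swapping argument [12]. A similar symmetrization appears in auction theory [1].

**Equivariant topology.** When $k=m$, our target space is a sphere, and the topology is known. The prime power case is due to Özaydin [15] and Volovikov [17], and the obstruction for $k\le q$ is a standard variant of their argument. Crabb [3] treated twice a prime power, using a Pontryagin class of degree $2m-4$. Avvakumov and Kudrya [2] settled the remaining values of $m$.

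For $k<m$ the target is a wedge of many spheres, so the sphere bundle arguments do not apply. Lemma 3 is a relative version of the known transfer argument in the metastable range; see [3, 10], and [22, Theorem B] for general targets. To our knowledge, the obstruction for $q<k\le2q$ with $k<m$, and the iteration in Lemma 4, are new.

## 2 Preliminaries

**Basic Setting.** Fix $m\ge3$ and $2\le k\le m$. Let $\mathcal A=[m]$ be the set of alternatives and $\mathcal L$ the set of rankings. Put $N=m!$ and $D=N-1$. The group $G=S_m$ acts on rankings and profiles by renaming alternatives.

A *histogram* is a vector in $\mathbb Z_{\ge0}^{\mathcal L}$ with sum $n$. We write $e_\sigma$ for unit vectors, $u=n\pi_{\rm uni}$, and $|\cdot|$ for the maximum norm. For a finite set $S$, let $\Delta^S$ be the simplex of distributions on $S$, and let $\Delta^c=\Delta^{\{0,\dots,c\}}$. Asymptotic statements concern $n\to\infty$ with $m$, $b$ and $\Pi$ fixed.

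A *voting rule* assigns a nonempty set of winners to each profile. It is *anonymous* if it depends only on the histogram, and *neutral* if $r(gP)=g\,r(P)$ for all $g\in G$. A *refinement* of $r$ always selects a nonempty subset of $r(P)$.

**Definition 1 (May's axioms).** A rule is *responsive* if the following holds. When a winner $a$ is moved up in one vote, with the order of the other alternatives unchanged, $a$ remains a winner. If $a$ is moved from last place to first place, it becomes the unique winner. A rule satisfies *May's axioms* if it is anonymous, neutral and responsive.

Positional scoring rules, maximin and Kemeny satisfy these axioms.

**Definition 2 (Regular rules).** A rule is *regular* if there are sets $W_a\subseteq\Delta^{\mathcal L}$, each a finite union of closed rational polytopes, such that $r(P)=\{a:\mathrm{Hist}(P)/n\in W_a\}$. Its *$k$-tie locus* is the set of points that lie in at least $k$ of the sets $W_a$.

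Regular rules are closed versions of generalized scoring rules and hyperplane rules [13, 21]. They include integer positional scoring rules, maximin, and STV with parallel-universes tie-breaking.

*Strict positivity* of $\Pi$ means that all its distributions give every ranking probability at least some fixed $\epsilon>0$. We write $\mathrm{CH}(\Pi)$ for the convex hull of $\Pi$.

**Fact 1** ([19, Theorem 1]). *Let $A$ be an integer matrix, $\mathcal H=\{x:Ax\le\beta\}$ and $\mathcal H_0=\{x:Ax\le0\}$. Then $\sup_{\vec\pi\in\Pi^n}\Pr(\mathrm{Hist}(P)\in\mathcal H)$ is $0$ if $\mathcal H$ contains no histogram. Otherwise it is $\exp(-\Theta(n))$ if $\mathcal H_0\cap\mathrm{CH}(\Pi)=\emptyset$, and $\Theta(n^{(\dim\mathcal H_0-N)/2})$ if not.*

**Fact 2.** *For each $n$ there is $\vec\pi\in\Pi^n$ under which, for any fixed $\alpha$, every histogram within $\alpha\sqrt n$ of $u$ has probability $\Omega(n^{-D/2})$.*

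Indeed, Carathéodory's theorem and rounding give $\vec\pi$ with expected histogram $u+O(1)$. Lemma 1 of [19] gives this probability bound for all histograms within $O(\sqrt n)$ of the expectation.

## 3 The Tie Index and Main Technical Theorems

Let
$$Y_k=\{\lambda\in\Delta^{\mathcal A}:|\operatorname{supp}\lambda|<k\}$$
be the space of lotteries on fewer than $k$ alternatives. It is the $(k-2)$-skeleton of a simplex, so it is $(k-3)$-connected.

Let $K_c$ be the join of $c+1$ copies of $G$. Its points are tuples $(t;g_0,\dots,g_c)$ with $t\in\Delta^c$, where $g_i$ is ignored when $t_i=0$. This complex is $c$-dimensional and $(c-1)$-connected, and $G$ acts freely on it by left multiplication. A *$G$-map* is a continuous map that commutes with the action of $G$.

**Definition 3 (Tie index).** The *tie index* $\iota(m,k)$ is the least $c$ for which there is no $G$-map $K_c\to Y_k$. It is $\infty$ if there is no such $c$.

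Since $K_c\subset K_{c+1}$, a $G$-map $K_c\to Y_k$ exists exactly when $c<\iota(m,k)$.

**A high-level view.** Away from its $k$-way near-ties, a neutral rule can be smoothed into a $G$-map to $Y_k$. If the near-ties had codimension greater than $c$, a random copy of $K_c$ in the space of histograms would miss them. So the index should equal the largest possible codimension of the ties.

**Theorem 1 (Ties and the index).**

1. *If $\iota(m,k)\le c\le b$, then every anonymous and neutral rule satisfies $\mathrm{Tie}^b_\Pi(r,k,n)=\Omega(n^{-c/2})$. The constants do not depend on $r$.*
2. *If $k-1\le c\le\min\{\iota(m,k),N/2\}$, then there is a regular, anonymous and neutral rule $r$ with $\mathrm{Tie}^b_\Pi(r,k,n)=O(n^{-c/2})$ for every $b$ and $\Pi$. It also satisfies $\mathrm{Tie}^b_\Pi(r,i,n)=O(n^{-(i-1)/2})$ for $2\le i<k$.*

**Theorem 2 (The value of the index).** *Let $j=\lfloor(k-1)/q\rfloor$. Then*
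$$\iota(m,k)\ \ge\ 2^j(k-3)+2,$$
*with equality when $j\le1$. That is, $\iota(m,k)=k-1$ for $k\le q$, and $\iota(m,k)=2k-4$ for $q<k\le2q$.*

**Remarks on the role of $q$.** Write $q=p^e$. The group $(\mathbb Z/p)^e$ can act on $\mathcal A$ with all orbits of size $q$. If $k\le q$, it fixes no point of $Y_k$, which gives a linear obstruction. If $q<k\le2q$, it fixes $m/q$ isolated points. A linear construction can average over these points, but a continuous map would have to choose one, and neutrality forbids the choice. This gives a quadratic obstruction in twice the dimension of $Y_k$.

The proofs are in Appendix A.

## 4 Optimal Smoothed Likelihood of Ties

### 4.1 Rules Satisfying May's Axioms

**Theorem 3 (Optimal likelihood of ties: May's axioms).** *Let $r$ be a rule satisfying May's axioms, or any anonymous refinement of such a rule. For all $2\le k\le m$ and $b\ge k-1$,*
$$\mathrm{Tie}^b_\Pi(r,k,n)=\Omega(n^{-(k-1)/2}),$$
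*with constants that do not depend on $r$. Every integer positional scoring rule attains this order.*

The refinement need not be neutral, so lexicographic tie-breaking is covered. The proof is in Appendix B.1.

### 4.2 Anonymous and Neutral Rules

**Theorem 4 (Optimal likelihood of ties: anonymous and neutral rules).** *Fix $b\ge2k$ and let $j=\lfloor(k-1)/q\rfloor$. The minimum of $\mathrm{Tie}^b_\Pi(r,k,n)$ over all anonymous and neutral rules is*
$$\begin{cases}\Theta(n^{-(k-1)/2})&\text{if }k\le q,\\ \Theta(n^{-(k-2)})&\text{if }q<k\le2q,\\ O(n^{-2^{j-1}(k-3)-1})&\text{if }k>2q,\\ O(n^{-m!/4})&\text{if }k=m>2q.\end{cases}$$
*Each upper bound is attained by a regular rule that does not depend on $n$, $b$ or $\Pi$.*

For $k>q$ these rules cannot be responsive, by Theorem 3. They show what is possible and are not proposed for use. Pareto efficiency cannot replace responsiveness in Theorem 3. To see this, use Borda whenever some ranking is absent from the profile. The rule becomes Paretian, though it may cease to be regular, and its near-tie probabilities change by an exponentially small amount.

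### 4.3 Exact Ties

**Corollary 1.** *For regular rules and for $n$ divisible by $m!$, the bounds of Theorems 3 and 4 hold with $b=0$. Here the constants may depend on the rule.*

The proofs of Theorem 4 and Corollary 1 are in Appendix B.2.

## 5 Future Work

Three questions remain open. First, what is $\iota(m,k)$ for $2q<k<m$? The smallest open case is $m=12$, $k=9$. Second, do the lower bounds hold without anonymity? Third, does monotonicity suffice in Theorem 3, without the requirement that a move from last place to first place breaks ties?

## A Materials for Section 3

### A.1 Two Lemmas

Call a profile with histogram $y$ *balanced* if, for every $v\le n$, its first $v$ votes have a histogram within $N$ of $(v/n)y$. Renaming alternatives preserves balance.

Every histogram has a balanced profile. Give the $i$-th copy of $\sigma$ the time $i/y_\sigma$, and sort the votes by time. If the $v$-th vote has time $s$, then the first $v$ votes contain between $sy_\sigma-1$ and $sy_\sigma$ copies of $\sigma$. Summing over $\sigma$ gives $sn-N\le v\le sn$, and balance follows.

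**Lemma 1 (Splicing).** *Let $r$ be a rule and let $P_0,\dots,P_c$ be balanced profiles with histograms $y_0,\dots,y_c$. There is a continuous map $F:\Delta^c\to\Delta^{\mathcal A}$ with the following properties.*

1. *$F(t)$ does not depend on $P_i$ when $t_i=0$. If $r$ is neutral, replacing every $P_i$ by $gP_i$ replaces $F$ by $gF$.*
2. *For each $t$ there is a nonempty set $\mathcal Q_t$ of profiles with $\operatorname{supp}F(t)=\bigcup_{Q\in\mathcal Q_t}r(Q)$. Every $Q\in\mathcal Q_t$ satisfies $\operatorname{supp}F(t)\subseteq r^c(Q)$ and $|\mathrm{Hist}(Q)-\sum_it_iy_i|=O(1)$.*

*The constant depends only on $m$ and $c$.*

*Proof.* Cut $[0,n]$ into consecutive intervals $I_0,\dots,I_c$ of lengths $nt_0,\dots,nt_c$. Independently, let voter $v$ cast the $v$-th vote of $P_i$ with probability equal to the length of $I_i\cap[v-1,v]$. Let $\mathcal Q_t$ be the support of this random profile $Q$. Let $F(t)$ be the expectation of the uniform lottery on $r(Q)$. Continuity and property 1 are immediate.

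Only voters whose interval contains a cut point can be random, and there are at most $c$ of them. So any two profiles in $\mathcal Q_t$ differ in at most $c$ votes. The voters whose intervals lie inside $I_i$ form a run of length $nt_i+O(1)$. By balance, their votes have histogram $t_iy_i+O(1)$. ∎

**Lemma 2 (Ties under regular rules).** *Let $r$ be regular.*

1. *If its $k$-tie locus has dimension at most $D-c$, then $\mathrm{Tie}^b_\Pi(r,k,n)=O(n^{-c/2})$ for every $b$.*
2. *If $\mathrm{Tie}^b_{\{\pi_{\rm uni}\}}(r,k,n)=\Omega(n^{-c/2})$ for some $b$, then $\mathrm{Tie}^0_\Pi(r,k,n)=\Omega(n^{-c/2})$ for $n$ divisible by $N$.*

*Proof.* Choose $k$ distinct alternatives and one polytope of $W_a$ for each of them. There are finitely many such choices. Write the cone over each chosen polytope as a system of homogeneous integer inequalities, and stack these systems into a matrix $A$. Then $\{x:Ax\le0\}$ is the cone over the intersection $C$ of the chosen polytopes, and $C$ lies in the $k$-tie locus.

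Changing $b$ votes moves a histogram by at most $2b$ in the $\ell_1$ norm. Hence the histogram of each $k$-way $b$-near-tie satisfies $Ax\le 2b\max_{i,l}|A_{il}|\cdot\vec1$ for one of the choices. By Fact 1, this event has probability $O(n^{(\dim C-D)/2})$. It is exponentially unlikely if $C\cap\mathrm{CH}(\Pi)=\emptyset$. This proves part 1.

Under the hypothesis of part 2, the same estimates show that some $C$ contains $\pi_{\rm uni}$ and has $\dim C\ge D-c$. When $N\mid n$, the vector $u$ is a histogram in the cone over $C$. Apply Fact 1 to this cone. ∎

### A.2 Proof of Theorem 1

Let $B$ be the set of histograms within $\sqrt n$ of $u$. It is $G$-invariant, and $|B|=\Theta(n^{D/2})$.

Let the *grid* be the set of points of $\Delta^c$ whose coordinates are multiples of $1/\lceil\sqrt n\rceil$. It has $O(n^{c/2})$ points, and every point of $\Delta^c$ is within $n^{-1/2}$ of one of them.

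**Proof of the lower bound.** Let $Z$ be the set of histograms of $k$-way $c$-near-ties that lie within $2\sqrt n$ of $u$. This is well defined by anonymity.

Take any $y_0,\dots,y_c\in B$, with balanced profiles $P_0,\dots,P_c$. Send $(t;g_0,\dots,g_c)$ to the lottery $F(t)$ obtained by splicing $g_0P_0,\dots,g_cP_c$. By Lemma 1 this is a $G$-map $K_c\to\Delta^{\mathcal A}$. Its image cannot lie in $Y_k$, because $c\ge\iota(m,k)$. So some $z\in Z$ satisfies
$$\Big|z-\sum_it_i\,g_iy_i\Big|=O(1)\tag{1}$$
for some $t,g_0,\dots,g_c$. Since $|g_iy_i-u|\le\sqrt n$, rounding $t$ to the grid changes the sum by $O(1)$. We may therefore take $t$ in the grid.

Now fix $z$, the grid point $t$, and $g_0,\dots,g_c$. Some $t_i$ is at least $1/(c+1)$. Given the other $c$ histograms, (1) leaves $O(1)$ possibilities for $y_i$. Counting all tuples $(y_0,\dots,y_c)$ gives
$$|B|^{c+1}\le O(n^{c/2})\,|Z|\,|B|^c.$$
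Thus $|Z|=\Omega(n^{(D-c)/2})$. Fact 2 and $b\ge c$ give the bound.

**Proof of the upper bound.**

*Step 1: Remove a set of codimension $c$.* Let $\mathcal T$ be the barycentric subdivision of $\Delta^{\mathcal L}$, and let $S$ be its $(D-c)$-skeleton.

An element $g\ne1$ fixes no ranking, so it has at most $N/2$ orbits on $\mathcal L$. Its fixed set in $\Delta^{\mathcal L}$ therefore has dimension at most $N/2-1\le D-c$. If $g$ maps a simplex of $\mathcal T$ to itself, it fixes that simplex pointwise. Hence $G$ permutes the simplices of dimension greater than $D-c$ freely.

Subdivide $\mathcal T$ barycentrically. Let $L$ be the subcomplex spanned by the barycenters of the simplices of dimension greater than $D-c$. Each simplex of the subdivision is the join of a simplex in $S$ and a simplex in $L$, either of which may be empty.

Choose a representative of each orbit of simplices of $\mathcal T$. If a representative $\tau$ has dimension $D-c+1+i$, where $0\le i<c$, send the barycenter of $g\tau$ to the vertex $g$ in the $i$-th factor of $K_{c-1}$. This defines a simplicial $G$-map $L\to K_{c-1}$. Since $c-1<\iota(m,k)$, we obtain a $G$-map $f:L\to Y_k$.

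*Step 2: Color the vertices.* Take an iterated barycentric subdivision $L'$ of $L$ so fine that, on the open star of each vertex $v$, some coordinate $f_{\chi(v)}$ is positive. This is possible by the Lebesgue number lemma. The action on $L$ is free, so we can choose the colors with $\chi(gv)=g\chi(v)$. The open stars of the vertices of a simplex have a common point, and $f$ maps that point into $Y_k$. Hence each simplex of $L'$ has fewer than $k$ colors.

*Step 3: Define the rule.* Replacing $L$ by $L'$ in the joins of Step 1 gives a $G$-invariant rational triangulation of $\Delta^{\mathcal L}$. For $\pi\in\Delta^{\mathcal L}$, let $s_a(\pi)$ be the sum of its barycentric coordinates at the vertices of $L'$ with color $a$. Let $r$ choose the alternatives that maximize $s_a(\mathrm{Hist}(P)/n)$.

The scores are equivariant, and they are rational affine functions on each simplex. So $r$ is anonymous, neutral and regular. Outside $S$, at least one score is positive and fewer than $k$ are. The $k$-tie locus is therefore contained in $S$.

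For $i<k$, an $i$-way tie outside $S$ equates $i$ sums over disjoint nonempty sets of barycentric coordinates. These are $i-1$ independent equations. Since also $c\ge i-1$, the $i$-tie locus has dimension at most $D-(i-1)$. Lemma 2 completes the proof. ∎

### A.3 Proof of Theorem 2: The Obstructions

We show that $\iota\le k-1$ if $k\le q$, and that $\iota\le2k-4$ if $q<k\le2q$. We use equivariant cellular approximation and basic group cohomology [4].

Write $q=p^e$, $\ell=m/q$, $J=(\mathbb Z/p)^e$ and $\Gamma=J\times\mathbb Z/\ell$. Identify $\mathcal A$ with $\Gamma$, so that $\Gamma\le G$. Let $Y$ be $Y_k$ with its barycentric subdivision, and let $d=\dim Y=k-2$.

A lottery fixed by $J$ is supported on a union of $J$-orbits, each of size $q$. So the fixed set $Y^J$ is empty if $k\le q$. If $q<k\le2q$, it consists of $\ell\ge2$ vertices, which $\mathbb Z/\ell$ permutes transitively.

Put $c=d+1$ in the first case and $c=2d$ in the second. In the second case $k>q\ge3$, so $c\ge d+1$ in both cases. Suppose for contradiction that there is a $\Gamma$-map $f:K_c\to Y$. We may assume that it is cellular.

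**Step 1: Localization.** All chains and cohomology have coefficients in $\mathbb F_p$. Since $K_c$ is free and $(c-1)$-connected, its chain complex extends to a free $\mathbb F_p[\Gamma]$-resolution $C$ of $\mathbb F_p$. For a finite $J$-complex $X$, put
$$\mathbf H(X)=H^*\big(\operatorname{Hom}_J(C,C_*(X))\big).$$
This is a module over $H^*(J)$. Its degree-zero elements are the homotopy classes of $J$-chain maps $C\to C_*(X)$. A fixed vertex $x$ gives such a class $[x]$.

Let $\theta\in H^*(J)$ be the product of the Bocksteins of all nonzero elements of $H^1(J)$. It has even degree. It is a product of nonzero linear forms in a polynomial subring, so it is not nilpotent. Thus $\mathcal R=H^*(J)[\theta^{-1}]$ is a nonzero ring. Also, $\theta$ restricts to zero on each proper subgroup, because such a subgroup lies in the kernel of a nonzero element of $H^1(J)$.

For $X=Y$ and for $X=Y\times Y$, we claim that
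$$\mathbf H(X)[\theta^{-1}]\text{ is the free }\mathcal R\text{-module on the classes }[x],\ x\in X^J.\tag{2}$$
Indeed, $C_*(X)/C_*(X^J)$ is a bounded complex of sums of modules $\mathbb F_p[J/J']$ with $J'\ne J$. The cohomology of $J$ with coefficients in such a module is $H^*(J')$, which $\theta$ annihilates. The long exact sequences give (2).

**Step 2: The linear obstruction.** Since $c\ge d+1$ and $Y$ has no cells above dimension $d$, the chain map of $f$ extends by zero to a $\Gamma$-chain map $\varphi:C\to C_*(Y)$. By (2), after localization,
$$[\varphi]=\sum_{y\in Y^J}a_y[y],\qquad a_y\in\mathcal R\text{ of degree }0.$$
Mapping $Y$ to a point gives $\sum_ya_y=1$. If $k\le q$, the sum is empty, which is a contradiction.

**Step 3: The quadratic obstruction.** Let $q<k\le2q$. An element $\gamma\in\mathbb Z/\ell$ acts on $C$ by a $J$-chain map that covers the identity of $\mathbb F_p$. This map is $J$-homotopic to the identity. Since $\gamma\varphi=\varphi\gamma$, we get $\gamma_*[\varphi]=[\varphi]$. So all $a_y$ equal a single element $a$. Then $\ell a=1$, and $a$ is invertible.

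Take equivariant cellular approximations $\delta_K$ and $\delta_Y$ of the diagonal maps of $K_c$ and $Y$, agreeing with the diagonals on vertices. Extend the chain map of $\delta_K$ to $\delta:C\to C\otimes C$, using freeness of $C$ and acyclicity of $C\otimes C$.

The maps $\delta_Yf$ and $(f\times f)\delta_K$ are equivariantly homotopic. Hence the chain maps
$$\delta_Y\varphi,\qquad(\varphi\otimes\varphi)\delta:\ C\longrightarrow C_*(Y\times Y)$$
are homotopic in degrees at most $c=2d$. The target vanishes above degree $2d$. The homotopy therefore extends by zero to all of $C$.

So $(\delta_Y)_*[\varphi]$ equals the cross product $[\varphi]\times[\varphi]$. By bilinearity of the cross product,
$$a\sum_{y}[(y,y)]=a^2\sum_{y,y'}[(y,y')]\qquad\text{in }\mathbf H(Y\times Y)[\theta^{-1}].$$
By (2) we may compare the coefficients at a pair $y\ne y'$. This gives $a^2=0$, contradicting the invertibility of $a$. ∎

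### A.4 Proof of Theorem 2: The Constructions

We use the Freudenthal suspension theorem, and the action of the Burnside ring on the groups $\{X,X'\}^G$ of stable $G$-maps [4]. The element $[G/H]$ acts as restriction to $H$ followed by transfer.

**Lemma 3 (Relative transfer).** *Let $Y$ be an $h$-connected finite $G$-complex, with $h\ge1$. Let $(E,L)$ be a pair of finite $G$-complexes in which the cells outside $L$ are permuted freely and have dimension at most $2h+1$. Let $H_1,\dots,H_s$ be subgroups whose indices have greatest common divisor $1$. If a $G$-map $f:L\to Y$ extends to an $H_i$-map $E\to Y$ for every $i$, then it extends to a $G$-map $E\to Y$.*

*Proof.* Let $SY$ be the unreduced suspension of $Y$, based at its south pole. Let $X$ be the mapping cone of $L_+\to E_+$, where $+$ denotes a disjoint base point. Define a pointed $G$-map $\eta:X\to SY$ as follows. It sends $E$ to the north pole, and it sends the cone line of $x\in L$ along the meridian through $f(x)$.

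An $H_i$-extension of $f$ extends $\eta$ over the cone on $E_+$. So $\eta$ is $H_i$-null-homotopic, and $[G/H_i]\,\eta=0$ in $\{X,SY\}^G$.

Choose integers $n_i$ with $\sum_in_i[G:H_i]=1$, and put $\omega=\sum_in_i[G/H_i]$. On the groups $\{G_+\wedge S^l,SY\}^G\cong\pi_l^{\rm st}(SY)$, the element $\omega$ acts as multiplication by its cardinality, which is $1$. The space $X\simeq E_+/L_+$ is built from finitely many free cells. By the five lemma, $\omega$ acts bijectively on $\{X,SY\}^G$. Since $\omega\eta=0$, the map $\eta$ is stably null.

Thus, for some representation $V$, the adjoint map $X\to\Omega^V\Sigma^VSY$ is $G$-null-homotopic. Let $\mathcal P$ be the space of paths in $\Omega^V\Sigma^VSY$ from the image of the south pole to the image of the north pole. Let $\mu:Y\to\mathcal P$ be the meridian map.

On $E$, the null-homotopy gives a $G$-map $E\to\mathcal P$. On the cone over $L$, it gives a $G$-homotopy between the restriction of this map to $L$ and $\mu f$. By homotopy extension, $\mu f$ extends to a $G$-map $E\to\mathcal P$.

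By Freudenthal's theorem, $\mu$ is $(2h+1)$-connected. The cells outside $L$ are free and have dimension at most $2h+1$. We can therefore lift the extension through $\mu$, up to homotopy relative to $L$, one orbit of cells at a time. ∎

**Lemma 4 (Doubling).** *Let $T$ be a finite $G$-set whose orbit sizes have greatest common divisor $1$. Let $Y$ be an $h$-connected finite $G$-complex, with $h\ge1$. If there is a $G$-map from the $j$-fold join $T^{*j}$ to $Y$, then there is a $G$-map $K_{2^jh+1}\to Y$.*

*Proof.* We use induction on $j$, for all $h$ and $Y$ at once. For $j=0$, the map $K_{h+1}\to Y$ is built cell by cell, since $K_{h+1}$ is free and $Y$ is $h$-connected.

For $j\ge1$, put $L=T^{*(j-1)}$, and let $f:L\to Y$ be the restriction of the given map. Let $E$ be the union of $L$ and the $(2h+1)$-skeleton of $L*K_{2h+1}$. Then $E$ is $2h$-connected, and its cells outside $L$ are free and have dimension at most $2h+1$.

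Take $t\in T$ with stabilizer $H$. The given map on the cone $L*\{t\}$ is an $H$-homotopy from $f$ to a constant map with $H$-fixed value. By homotopy extension, $f$ extends to an $H$-map $E\to Y$. The indices of these stabilizers are the orbit sizes of $T$. So Lemma 3 gives a $G$-map $E\to Y$.

The complex $E$ is $2h$-connected and contains $T^{*(j-1)}$. By induction it receives a $G$-map from $K_{2^{j-1}\cdot2h+1}$. Compose the two maps. ∎

**Completing the proof of Theorem 2.** If $j=0$, a $G$-map $K_{k-2}\to Y_k$ exists because $Y_k$ is $(k-3)$-connected.

Let $j\ge1$, so that $m\ge k>q\ge3$. Let $T$ be the set of nonempty subsets of $\mathcal A$ of size at most $q$. Its orbit sizes are $\binom mi$ for $1\le i\le q$. For any prime $p$, let $p^e$ be the exact power of $p$ dividing $m$, possibly $1$. Then $p^e\le q$, and $p\nmid\binom m{p^e}$ by Lucas's theorem. So the orbit sizes have greatest common divisor $1$.

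Send each subset to the uniform lottery on it, and extend affinely over $T^{*j}$. The resulting lotteries have support of size at most $jq\le k-1$. This is therefore a $G$-map $T^{*j}\to Y_k$. Lemma 4 with $h=k-3$ gives $\iota(m,k)\ge2^j(k-3)+2$. Appendix A.3 gives equality for $j\le1$. ∎

## B Materials for Section 4

### B.1 Proof of Theorem 3

An *$a$-step* is a vector $e_{\sigma^+}-e_\sigma$, where $\sigma^+$ is $\sigma$ with $a$ moved up one place. Let $d_a$ be the sum of all $a$-steps. By telescoping,
$$d_a=\sum_{\sigma:\ a\text{ first}}e_\sigma-\sum_{\sigma:\ a\text{ last}}e_\sigma .$$
So $d_a$ is also a sum of $(m-1)!$ moves of $a$ from last place to first place. Moreover, $gd_a=d_{ga}$.

**Lemma 5 (Trailing alternatives lose).** *Let $r$ satisfy May's axioms, and let $n$ be sufficiently large in terms of $m$. Suppose that a histogram has the form*
$$z=u+\sum_{i\in\mathcal A}\lambda_id_i+\xi,\qquad 0\le\lambda_i\le10mN\sqrt n,\qquad|\xi|\le2\sqrt n.$$
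*If $\lambda_{a'}-\lambda_a\ge8N\sqrt n$, then $a\notin r(z)$.*

*Proof.* Let $\tau$ exchange $a$ and $a'$. We construct one histogram that arises from $z$ by raising $a$, and also from $\tau z$ by raising $a'$.

Put $\Lambda=\lfloor\lambda_{a'}-\lambda_a\rfloor$, and consider the integer vector
$$w=z-\tau z+\Lambda(d_a-d_{a'})=\xi-\tau\xi-(\lambda_{a'}-\lambda_a-\Lambda)(d_a-d_{a'}).$$
We have $\|w\|_1\le N(4\sqrt n+2)\le6N\sqrt n\le\Lambda-1$. For each ranking $\rho$ of $\mathcal A\setminus\{a,a'\}$, the entries of $w$ at the rankings that extend $\rho$ sum to zero. This holds because neither $\tau$ nor a move of $a$ or $a'$ changes $\rho$.

Let $\sigma'$ be $\sigma$ with $a$ moved to the top, and let $\sigma''$ be $\sigma'$ with $a'$ moved to the top. The ranking $\sigma''$ depends only on $\rho$, so $\sum_\sigma w_\sigma e_{\sigma''}=0$. Hence $w=w_2-w_1$, where
$$w_1=\sum_\sigma w_\sigma(e_{\sigma'}-e_\sigma),\qquad w_2=-\sum_\sigma w_\sigma(e_{\sigma''}-e_{\sigma'}).$$
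It follows that
$$z^*:=z+\Lambda d_a+w_1=\tau z+\Lambda d_{a'}+w_2 .$$

The vector $w_1$ is an integer combination of $a$-steps with coefficients of absolute value at most $\|w\|_1$. So $(\Lambda-1)d_a+w_1$ is a sum of $O(\sqrt n)$ $a$-steps. The remaining $d_a$ is a sum of moves of $a$ from last place to first place. Every ranking occurs $n/N-O(\sqrt n)$ times in $z$, so all these moves can be assigned to distinct voters.

If $a\in r(z)$, responsiveness now gives $r(z^*)=\{a\}$. By neutrality we also have $a'\in r(\tau z)$. The same argument with $w_2$ gives $r(z^*)=\{a'\}$, a contradiction. ∎

The conclusion of Lemma 5 passes to every refinement. Let $r$ now be as in Theorem 3.

**Step 1: Find a near-tie.** Put $R=\lceil8kN\sqrt n\rceil$, and take $x\in B$, with $B$ as in Appendix A.2. For large $n$, the vectors $x+Rd_a$ with $a\in[k]$ are histograms. Splice balanced profiles with these histograms. Lemma 1 gives a continuous map $F:\Delta^{[k]}\to\Delta^{\mathcal A}$.

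Set $t_a=0$ for $a>k$. Every profile in $\mathcal Q_t$ has histogram
$$u+\sum_aRt_ad_a+\xi,\qquad|\xi|\le\sqrt n+O(1)\le 2\sqrt n.$$
Some $t_{a'}$ is at least $1/k$. By Lemma 5, no alternative $a$ with $t_a=0$ wins at any of these profiles.

Thus $F$ maps each face of $\Delta^{[k]}$ into itself. By the Knaster–Kuratowski–Mazurkiewicz lemma, applied to the closed sets $\{t:F_a(t)\ge t_a,\ F_a(t)=\max_iF_i(t)\}\cup\{t:F_a(t)\ge 1/k\}$, there is a point $t$ with $F_a(t)\ge1/k$ for all $a\in[k]$. Indeed, each of these sets equals $\{t:F_a(t)\ge1/k\}$, and each face is covered by the sets of its own vertices. By Lemma 1, there is a $k$-way $(k-1)$-near-tie whose histogram $z$ satisfies
$$\Big|z-x-R\sum_at_ad_a\Big|=O(1).$$

**Step 2: Count.** Since $R=O(\sqrt n)$, this estimate remains true when $t$ is rounded to the grid of Appendix A.2, which here has $O(n^{(k-1)/2})$ points. The pair $(z,t)$ then leaves $O(1)$ possibilities for $x$. So there are
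$$\Omega\big(|B|\,n^{-(k-1)/2}\big)=\Omega\big(n^{(D-k+1)/2}\big)$$
near-tie histograms within $O(\sqrt n)$ of $u$. Fact 2 gives the lower bound.

**Step 3: Tightness.** Under an integer positional scoring rule, equality of $k$ scores imposes $k-1$ independent linear equations [19, proof of Theorem 3]. Lemma 2(1) gives the matching upper bound. ∎

### B.2 Proofs of Theorem 4 and Corollary 1

*Proof of Theorem 4.* Put $c=2^j(k-3)+2$, and note that $c\ge k-1$. We check that $c\le N/2$. If $j=0$, then $c\le m-1\le m!/2$. If $j\ge1$, then $m\ge6$ and $q\ge3$, so
$$c\le2^{(m-1)/3}(m-3)+2\le m!/2.$$

Theorem 2 and Theorem 1(2) give a regular rule with likelihood $O(n^{-c/2})$. For $j\le1$ we have $\iota(m,k)=c\le b$, so Theorem 1(1) gives the matching lower bound. This proves the first three cases.

If $k=m>2q$, then $m$ is neither a prime power nor twice a prime power. For such $m$, Theorem 1.1 of [2] states that every compact Hausdorff space with a free $S_m$-action has an equivariant map to $\mathbb R^m$ that avoids the diagonal. Subtracting the smallest coordinate and normalizing gives a $G$-map to $Y_m$. Hence $\iota(m,m)=\infty$, and Theorem 1(2) applies with $c=N/2$. ∎

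*Proof of Corollary 1.* The upper bounds hold because exact ties are near-ties. For the lower bounds, apply Theorem 3 or Theorem 4 under IC, and then apply Lemma 2(2). ∎
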